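\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\def\tr{\operatorname{tr}}
\def\TW{\operatorname{TW}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\aa}{\mathfrak a}

\title[The KPZ limit of moments of Wigner matrices]{The KPZ limit of moments of Wigner matrices: a sharp condition on the entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

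\begin{document}

\begin{abstract}
We give a Lindeberg-type condition under which a diagonal element of a high power of a Wigner matrix converges to the one-point law of the stochastic heat equation. The laws of the entries may depend on the position and on the dimension. For identically distributed entries of size at most $3\sqrt N$, the condition is equivalent to the Tracy--Widom limit. For a fixed entry law, the matrix element converges if and only if the Lee--Yin tail condition holds.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{KPZ equation}
Consider the stochastic heat equation driven by space-time white noise,
\[
\partial_t Z=\tfrac12\partial_x^2Z-\dot WZ,
\]
started from a unit mass at the origin. Write $Z^{(2)}(t,x)$ for its solution on the line, and $Z^{(1)}(t,x)$ for its solution on $x\ge0$ with the boundary condition $\partial_xZ+Z/2=0$; see \cite{BBCW,Par} for the latter. In both cases $-\log Z^{(\beta)}$ solves the Kardar--Parisi--Zhang equation \cite{KPZ} in the Cole--Hopf sense.

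\subsection{Random matrix edge}
A \emph{Wigner matrix} is an $N\times N$ Hermitian matrix $M_N$ whose entries $M_{ij}$, $i\le j$, are independent and centred, with $\E|M_{ij}|^2=1$ for $i<j$. The entries are either real ($\beta=1$), or complex with $\E M_{ij}^2=0$ for $i<j$ ($\beta=2$). Their laws may depend on $i$, $j$ and $N$. Let $\lambda_1\ge\lambda_2\ge\cdots$ and $u_1,u_2,\dots$ be the eigenvalues and orthonormal eigenvectors of $H=M_N/\sqrt N=(h_{ij})$. For $\alpha>0$ set
\[
\xi_n=N^{2/3}(\lambda_n-2),\qquad
T_N(\alpha)=\frac N2\left[\Bigl(\frac H2\Bigr)^{2\lfloor\alpha N^{2/3}\rfloor}+\Bigl(\frac H2\Bigr)^{2\lfloor\alpha N^{2/3}\rfloor+1}\right].
\]
For the GOE and GUE, the $\xi_n$ converge jointly to the points $\aa_1>\aa_2>\cdots$ of the Airy$_\beta$ process, and $\aa_1$ has the Tracy--Widom law $\TW_\beta$ \cite{TW1,TW2}. Gorin and Sodin \cite{GS} attach to $\aa_n$ the rank one matrix $[W_n]_{a,b}=g^n_a\overline{g^n_b}$, where the $g_a^n$ are standard real or complex Gaussians, independent of each other and of the points.

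\begin{definition}
We say that $M_N$ has the decorated Airy limit if, jointly for finitely many $n,a,b,\alpha$,
\begin{equation}\label{eq:dec}
\Bigl(\xi_n,\ Nu_n(a)\overline{u_n(b)},\ [T_N(\alpha)]_{a,b}\Bigr)\ \stackrel{d}{\longrightarrow}\
\Bigl(\aa_n,\ [W_n]_{a,b},\ \sum_{m\ge1}e^{\alpha\aa_m}[W_m]_{a,b}\Bigr).
\end{equation}
\end{definition}

The link with KPZ is \cite[Theorem 1.3]{GS}, which rests on \cite{ACQ,BG,BBCW,Par}: for each fixed $\alpha>0$,
\begin{equation}\label{eq:identity}
Z^{(\beta)}(2\alpha^3,0)\,e^{\alpha^3/12}\stackrel d=\frac2\beta\sum_{m\ge1}e^{\alpha\aa_m}[W_m]_{1,1}.
\end{equation}
The convergence of $T_N(\alpha)$ is proved in \cite[Theorem 1.4]{GS} for entries that match four Gaussian moments and have a bounded moment of high order. It is suggested in \cite[Remark 1.6]{GS} that the matching is superfluous, and that the tails only need to satisfy
\begin{equation}\label{eq:LY}
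\lim_{s\to\infty}s^4\,\P(|M_{12}|>s)=0 .
\end{equation}
Lee and Yin \cite{LY} showed that \eqref{eq:LY} is equivalent to the Tracy--Widom limit when the entries have a common law independent of $N$.

Edge eigenvectors with two matching moments and subexponential tails were treated in \cite{KY}. Recently Kwak \cite{Kw} proved, for a fixed entry law satisfying \eqref{eq:LY}, that the tridiagonalisation of $M_N$ from any deterministic vector converges to the stochastic Airy operator. This gives the edge limit of the spectral measure on compactly supported test functions; necessity is not addressed there. For laws depending on $N$, the closest results concern sparse matrices: see \cite{EKYY,LS,HLY} for eigenvalues and \cite{HHW} for eigenvectors. These papers assume bounds on all moments, which make every $h_{ij}$ polynomially small.

\subsection{Main results}
Our hypotheses on the off-diagonal and the diagonal entries are
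\begin{align}
\max_{i<j}\ \E\,\frac{\min(|h_{ij}|^2,|h_{ij}|^4)}{(1-|h_{ij}|)_++N^{-1/3}}&=o(N^{-5/3}),\label{eq:C}\\
\max_{i}\ \E\,\frac{\min(|h_{ii}|,|h_{ii}|^2)}{(1-|h_{ii}|)_++N^{-1/3}}&=o(N^{-2/3}).\label{eq:Cd}
\end{align}

\begin{theorem}\label{th:main}
A Wigner matrix satisfying \eqref{eq:C} and \eqref{eq:Cd} has the decorated Airy limit.
\end{theorem}

Together with \eqref{eq:identity} this gives the KPZ limit.

\begin{corollary}
Under \eqref{eq:C} and \eqref{eq:Cd}, for each $\alpha>0$,
\begin{equation}\label{eq:kpz}
\frac2\beta\,[T_N(\alpha)]_{1,1}\ \stackrel d\longrightarrow\ Z^{(\beta)}(2\alpha^3,0)\,e^{\alpha^3/12}.
\end{equation}
\end{corollary}

\begin{remark}\label{rem:ex}
Splitting the expectations at $|h_{ij}|=1/2$ shows that the hypotheses hold if a moment of $M_{ij}$ of some order greater than $4$ is uniformly bounded. This covers \cite{GS}. They also hold for fixed laws satisfying \eqref{eq:LY} and $\E M_{11}^2<\infty$, since then $\E[|h_{12}|^4;|h_{12}|\le\frac12]=O(N^{-2}\log N)$ and $\E[|h_{12}|^2;|h_{12}|>\frac12]=o(N^{-2})$.

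If $|M_{ij}|\le(1-c)\sqrt N$, then \eqref{eq:C} simply says that $\max_{i<j}\E|M_{ij}|^4=o(N^{1/3})$. In particular, $M_N$ may have $o(N^{1/3})$ entries of order $\sqrt N$. The denominator in \eqref{eq:C} reflects the transition of \cite{BBP,Pe}, which an entry undergoes when $1-|h_{ij}|$ is of order $N^{-1/3}$.
\end{remark}

Condition \eqref{eq:C} cannot be weakened. The next theorem is the counterpart of the Lee--Yin criterion for triangular arrays.

\begin{theorem}\label{th:iff}
Let $M_N$ be a Wigner matrix with $|M_{ij}|\le3\sqrt N$ which satisfies \eqref{eq:Cd}. Suppose that for each $N$ the entries above the diagonal are identically distributed, and so are the diagonal entries. Then the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{eq:C} holds;
\item[(b)] $M_N$ has the decorated Airy limit;
\item[(c)] $\xi_1$ converges in distribution to $\TW_\beta$.
\end{enumerate}
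\end{theorem}

For a fixed law, one matrix element at one value of $\alpha$ already detects the condition.

\begin{theorem}\label{th:fixed}
Let the entries of a Wigner matrix above the diagonal have one law, and the diagonal entries another law of finite variance, both independent of $N$. Fix $\alpha>0$. Then \eqref{eq:kpz} holds if and only if \eqref{eq:LY} holds. If \eqref{eq:LY} fails, the sequence $[T_N(\alpha)]_{1,1}$ is not tight.
\end{theorem}

The sufficiency here is the statement predicted in \cite{GS}, and is close to the result of \cite{Kw}. Finally, we identify the limit when the fourth moment is exactly of order $N^{1/3}$.

\begin{proposition}\label{pr:window}
Let $M_N$ be a Wigner matrix with $|M_{ij}|\le10^{-3}\sqrt N$, $\max_{i<j}\E|M_{ij}|^4=O(N^{1/3})$ and $\max_i\E M_{ii}^2=o(N^{1/3})$. Suppose that
\begin{equation}\label{eq:rho}
\rho_N=N^{-1/3}\sum_{i\ne j}\E\frac{|h_{ij}|^4}{1-|h_{ij}|^2}
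\end{equation}
tends to $\rho$. Then \eqref{eq:dec} holds with each $\aa_n$ replaced by $\aa_n+\rho$. In particular, the limit in \eqref{eq:kpz} is multiplied by $e^{\alpha\rho}$.
\end{proposition}

For sparse matrices, $\rho$ is the shift of the edge found by Lee and Schnelli \cite{LS}.

\begin{remark}
Theorem \ref{th:iff} needs some bound on the entries. Without one, part of the variance can be placed on values too rare to occur in $M_N$. This shrinks the spectrum and can cancel the shift $\rho$. Also, the converse in Theorem \ref{th:iff} uses the largest eigenvalue. For general $N$-dependent laws we do not prove that \eqref{eq:kpz} alone implies \eqref{eq:C}.
\end{remark}

The proofs use no local semicircle law. We follow Lindeberg's replacement strategy \cite{Ch,TV,EYY}, exchanging whole columns as in \cite{PY}. The observables are traces of powers of the resolvent at a real point above the spectrum. As in \cite{BSS}, they blow up when an eigenvalue approaches that point. A compactly supported test function therefore supplies its own a priori bounds, and no power of $N$ is lost. The idea of treating large entries as a low rank perturbation comes from \cite{LY}.

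\section{Proofs}

\subsection{Notation and a priori bounds}
Put $\delta=N^{-1/3}$, $\eps=10^{-3}$ and $\omega=N^{-1/24}$. We write $x\lesssim y$ for $x\le Cy$ with $C$ independent of $N$. Minors of $H$ keep the scaling of $H$. For $\kappa>\xi_1$ set
\begin{gather*}
E=2+\kappa\delta^2,\qquad R=(E-H)^{-1},\qquad A=\delta^2R,\qquad v_j=\sqrt N\,Ae_j,\\
X_1=\tr A-\delta^{-1},\qquad X_k=\tr A^k\quad(k\ge2).
\end{gather*}
Thus $A$ has eigenvalues $(\kappa-\xi_n)^{-1}$, and $N^{-1}\tr R=1+\delta X_1$. The parameter $\kappa$ may depend on $N$ but stays bounded. A function of $X=(X_1,\dots,X_p)$ is set to zero when $\xi_1\ge\kappa$. For $K\ge1$ let
\[
\G_K=\G_K(H)=\{\xi_1<\kappa,\ |X_1|\le K,\ X_2\le K\}.
\]

Let $H'$ be the minor obtained by deleting an index $j$, and let $h$ be the deleted column without $h_{jj}$. Primes refer to $H'$, and $R',A'$ are padded with zeros. Suppose $\xi_1'<\kappa$. By Schur's formula, $\xi_1<\kappa$ if and only if $s=E-h_{jj}-h^*R'h$ is positive. In that case, with $w=e_j+R'h$,
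\begin{equation}\label{eq:schur}
R=R'+\frac{ww^*}s,\qquad R_{jj}=\frac1s,\qquad v_j=\frac{\delta^{1/2}e_j+\sqrt NA'h}{s}.
\end{equation}
By interlacing, $X_k'\le X_k$ and $\tr R-\tr R'\le\|R\|$. Hence $\G_K(H)\subset\G_{2K}(H')$.

\begin{definition}
A Hermitian matrix of size $N-O(1)$ with independent entries (real if $\beta=1$) is regular if all $|h_{ij}|\le\eps$ and, uniformly in $i\ne j$,
\begin{gather*}
\E h_{ij}=O(\delta^5),\qquad N\E|h_{ij}|^2=1+o(\delta^2),\qquad \E|h_{ij}|^4=O(\delta^5),\\
N\E h_{ij}^2=o(\delta)\ \text{ if }\beta=2,\qquad \E h_{ii}=o(\delta^2),\qquad\E h_{ii}^2=o(\delta^2).
\end{gather*}
\end{definition}

All estimates for regular matrices depend only on these bounds, so they are uniform in the indices. Let $h$ be a column of a regular matrix without its diagonal entry, and let $B$ be a deterministic Hermitian matrix. Since $\|\E h\|\lesssim\delta^{7/2}$, expanding the square gives
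\begin{equation}\label{eq:var}
\E|h^*Bh-N^{-1}\tr B|^2\lesssim\delta^6\|B\|_{\HS}^2+\delta^5\sum_l|B_{ll}|^2 .
\end{equation}
Also, with $b=\max_l\|Be_l\|$ and with probability $1-O(N^{-10})$,
\begin{equation}\label{eq:row}
\|Bh\|\le1.1\,N^{-1/2}\|B\|_{\HS}+C\sqrt{N^{-1}\log N}\,\|B\|+21\eps b .
\end{equation}
Indeed, $\sum_l\P(|h_l|>\omega)\lesssim N^{-1/2}$. So with the stated probability at most $20$ coordinates exceed $\omega$, and they contribute at most $20\eps b$. The means of the $h_l\one_{|h_l|\le\omega}$ contribute $O(N\delta^5\omega^{-3}b)=o(b)$. To the rest we apply Talagrand's inequality in the form of \cite[Theorem 1.1]{KR}: if $\zeta_l$ are independent centred vectors with $\|\zeta_l\|\le b_0$, $Y=\|\sum\zeta_l\|$ and $\sigma^2=\sup_{\|y\|=1}\sum\E|y^*\zeta_l|^2$, then
\[
\P(Y\ge\E Y+x)\le\exp\bigl(-x^2/(2\sigma^2+4b_0\E Y+3b_0x)\bigr).
\]
Here $b_0=2\omega b$, $\sigma^2\le2\|B\|^2/N$ and $\E Y\le(1+o(1))N^{-1/2}\|B\|_{\HS}$, which gives \eqref{eq:row}.

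\begin{lemma}\label{l:apriori}
Let $H$ be regular and let $K$ be fixed.
\begin{enumerate}
\item[(a)] On $\G_K$, outside an event of probability $O(N^{-8})$, we have $R_{jj}\le2$ and $\|v_j\|\le\log N$ for all $j$.
\item[(b)] $\E[\|v_j\|^4;\G_K]\lesssim1$ and $\E[|R_{jl}-\one_{j=l}|^2;\G_K]\lesssim\delta^2$. Moreover, for $j\neq l$ and $\gamma>0$, with an absolute constant $C$,
\[
\E\bigl[\|v_j\|^2+\delta^{-2}|R_{jl}|^2;\ \G_K,\ X_2\le\gamma\bigr]\le C\gamma+o(1).
\]
\item[(c)] Let $H'$ be obtained by deleting a set $I$ of boundedly many indices. For $a\in I$ let $x_a$ be $\sqrt N$ times the $a$-th column, restricted to the complement of $I$. On $\G_K(H')$, outside an event of probability $o(1)$, we have $\xi_1<\kappa$, $\tr(A-A')=o(1)$ and $\|v_a-A'x_a\|=o(1)$.
\item[(d)] For $p,k\ge2$ and $g\in C_c(\mathbb R^p)$, we have $\E\,g(X)N(A^k)_{jl}=\one_{j=l}\,\E\,g(X)X_k+o(1)$.
\end{enumerate}
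\end{lemma}

\begin{proof}
(a) Consider the energies $E_m=E+m\delta^2/(2\sqrt K)$, up to the first one above $E+1$, at which $\|R\|\le1$. On $\G_K$ we have $R(E_m)\le\frac32R(E_{m+1})$. By a union bound we may assume \eqref{eq:row} for every column, with $B=R'(E_m)^{1/2}$ for all $m$ and with $B=\sqrt NA'$. If all $R_{ll}(E_{m+1})\le2$, then all $R'_{ll}(E_m)\le3$. So \eqref{eq:row} gives $h^*R'(E_m)h\le1.3$, whence $R_{jj}(E_m)\le2$. Descending in $m$ proves the first bound.

Next, $v_l'=v_l-v_jR_{jl}/R_{jj}$, and $|R_{jl}|/R_{jj}\le(sR_{ll})^{1/2}\le3$. So $V=\max_j\|v_j\|$ satisfies $V\le2(C\sqrt{\log N}+84\eps V)$ by \eqref{eq:schur} and \eqref{eq:row}. This proves the second bound.

(b) Condition on a minor in $\G_{2K}$ satisfying (a). By \eqref{eq:var},
\begin{equation}\label{eq:cond}
\E|1-s|^2\lesssim\delta^2,\qquad\E\|\sqrt NA'h\|^4\lesssim1 .
\end{equation}
Also $\E\|\sqrt NA'h\|^2\le2X_2'$ and $\E|(R'h)_l|^2\le2\delta^2\|v_l'\|^2$. Now use \eqref{eq:schur}, $R_{lj}=(R'h)_l/s$ and $1/s\le2$. The exceptional events are negligible, since all the integrands are $O(N^2)$ on $\G_K$.

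(c) Restore the indices one at a time. At each step $s\to1$ and $\tr(A-A')=\delta(\delta+N\|A'h\|^2)/s\to0$ in probability, by \eqref{eq:cond}. The last claim follows from (b) and the block formula $v_a=\sum_{b\in I}(\delta^{1/2}e_b+A'x_b)R_{ba}$.

(d) Take $I=\{j,l\}$. By (c), $g(X)N(A^k)_{jl}=g(X)v_j^*A^{k-2}v_l$ differs from $g(X')x_j^*A'^kx_l$ by $o(1)$ in probability. Both are bounded in $L^2$. Finally, $\E[x_j^*A'^kx_l\mid H']=\one_{j=l}X_k'+o(1)$.
\end{proof}

\subsection{Comparison with the Gaussian ensemble}
Let $G$ be $N^{-1/2}$ times the GOE or GUE, conditioned on the event that all entries of $G$ are at most $\eps$ in modulus. This event has probability $1-o(1)$, and $G$ is regular.

\begin{proposition}\label{pr:comp}
Let $H$ be regular of size $N$, let $\varphi\in C_c^\infty(\mathbb R^p)$ with $p\ge2$, and put $F_\kappa=\varphi(X)$. With $\rho_N$ as in \eqref{eq:rho},
\[
\E F_{\kappa+\rho_N}(H)-\E F_\kappa(G)\to0 .
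\]
\end{proposition}

\begin{proof}
Let $H^n$ take the entries with $\max(i,j)\le n$ from $H$, and the others from an independent $G$. Put
\[
B=\sum_{k=1}^pk\,\partial_k\varphi(X)A^{k+1},\qquad
\Delta_n=2\delta\sum_{j<n}\E\frac{|h_{jn}|^4}{1-|h_{jn}|^2}=O(\delta^3).
\]
The function $F_\kappa$ is smooth in $\kappa$ with bounded derivatives, and $\partial_\kappa F_\kappa=-\tr B$. Deleting the index $n$ from $H^n$ or from $H^{n-1}$ gives the same minor $H'$. We shall prove that, uniformly in $n$ and in bounded $\kappa$,
\begin{equation}\label{eq:step}
\E F_\kappa(H^n)-\E F_\kappa(H^{n-1})=\Delta_n\,\E\tr B(H')+o(\delta^3).
\end{equation}
By Lemma \ref{l:apriori}(c), $\E\tr B(H')=\E\tr B(H^n)+o(1)$. So \eqref{eq:step} gives $\E F_{\kappa+\Delta_n}(H^n)=\E F_\kappa(H^{n-1})+o(1/N)$. As $\sum_n\Delta_n=\rho_N$, the proposition follows.

\smallskip
\emph{Expansion.} Let $\varphi$ be supported in $[-K,K]^p$. Then $F_\kappa$ vanishes unless the minor lies in $\G_{2K}$. Condition on such a minor which satisfies Lemma \ref{l:apriori}(a). From now on $R,A,X,B$ refer to the minor, and $(h,h_{nn})$ is the column of either matrix. Set $b_{jl}=NB_{jl}$, $r_j=R_{jj}|h_j|^2$, and
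\[
t_1=1-s,\qquad t_k=\delta^2w^*A^{k-2}w\quad(2\le k\le p+1).
\]
Up to additive constants, and the term $h_{nn}$ in $t_1$, we have $t_k=h^*B_kh$ with $B_k=\delta^{-2}A^k$. These matrices satisfy
\begin{equation}\label{eq:Bk}
\|B_k\|_{\HS}\lesssim\delta^{-2},\qquad|(B_1)_{jl}|\le2,\qquad|(B_k)_{jl}|\lesssim\delta\log^2N\quad(k\ge2).
\end{equation}
By \eqref{eq:var}, $\E t_k^2\lesssim\delta^2$ for all $k$. By \eqref{eq:row}, with probability $1-O(N^{-10})$ we have $-2\le t_1\le\frac12$ and $0\le t_k\lesssim t_2\le\delta\log^2N$ for $k\ge2$. The complementary event may be ignored, since always $t_k=O(N^{5/3})$.

By \eqref{eq:schur}, restoring the column increases $X_k$ by $kt_{k+1}/s$ plus a polynomial in $t_2/s,\dots,t_k/s$ without constant or linear terms. Taylor's formula gives
\begin{equation}\label{eq:taylor}
F_\kappa=\varphi(X)+\LL\,(1+t_1+t_1^2)+P+\LL\,\Gamma(t_1)+O(t_2^2t_1^2+t_2^4).
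\end{equation}
Here $\LL=\sum_kk\,\partial_k\varphi(X)t_{k+1}=\delta^2\partial_1\varphi(X)+\delta Nh^*Bh$, and $\Gamma\in C_c^\infty(\mathbb R)$ equals $t^3/(1-t)$ on $[-2,\frac12]$. The polynomial $P$ in the $t_k$ has degree at most three and bounded coefficients determined by the minor. Each of its monomials has at least two factors with $k\ge2$. The remainder has expectation $o(\delta^3)$.

Call a quantity \emph{universal} if it is determined by the minor up to $o(\delta^3)$. Universal terms cancel in \eqref{eq:step}.

\smallskip
\emph{The polynomial terms.} Centring $h$ changes each $t_k$ by a bounded variable with mean $O(\delta^5)$ and $L^2$ norm $O(\delta^3)$. This changes the expectation of $\LL(1+t_1+t_1^2)+P$ by $o(\delta^3)$. So does dropping $h_{nn}$, since each monomial has a factor with $k\ge2$. After these changes, the minor determines $\E t_1$ up to $o(\delta^2)$ and the other $\E t_k$ up to $o(\delta^3)$. It remains to examine the centred moments of orders two and three.

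A covariance is the sum of a universal off-diagonal part and of
\[
\sum_j(B_k)_{jj}(B_{k'})_{jj}\operatorname{Var}|h_j|^2 .
\]
By \eqref{eq:Bk}, this sum matters only twice. It contributes $\delta\sum_jb_{jj}\E|h_j|^2r_j$ to $\E\LL t_1$, and $\delta\tr B\sum_j\E r_j^2$ to $\E\LL t_1^2$.

A centred third moment is a sum over multigraphs on the indices with three edges, loops allowed, in which each vertex meets at least two edges. Note that $\E|h_j|^3\lesssim\delta^4$. There are five shapes, which we bound by \eqref{eq:Bk} and Cauchy--Schwarz.
\begin{itemize}
\item Triangles involve only second moments and have total absolute value $O(N^{-3}\delta^{-6})=O(\delta^3)$. They are universal.
\item Triple edges give $O(\delta^8\delta^{-4})$.
\item Double edges with a loop also give $O(\delta^8\delta^{-4})$.
\item Three loops at one vertex are negligible in $P$. They contribute $\delta\sum_jb_{jj}\E|h_j|^2r_j^2$ to $\E\LL t_1^2$.
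\item Edges with a loop at each end give $O(\delta^8\delta^{-2}N)=O(\delta^3)$ times the largest diagonal entries of the two matrices on the loops. This is negligible unless both are $B_1$. What is left is $2\delta\sum_{j\ne l}b_{jl}R_{jj}R_{ll}\bar c_jc_l$, where $c_j=\E h_j|h_j|^2=O(\delta^4)$.
\end{itemize}

\smallskip
\emph{The term $\LL\Gamma(t_1)$.} We have $|\Gamma'(t)|\lesssim\min(t^2,1)$, and $h_{nn}$ is independent of $h$. So dropping $h_{nn}$ again costs $o(\delta^3)$. Write $t_1-h_{nn}=z+y$, where $z=\sum_jr_j\one_{|h_j|>\omega}$. Then $\E z^2+\E y^2\lesssim\delta^2$. The variable $y$ is the sum of a constant $O(\delta)$, the centred sum of the $r_j\one_{|h_j|\le\omega}$, and the off-diagonal part of $h^*Rh$. The centred sum has fourth moment $O(\delta^4+\omega^4\delta^2)$. For the off-diagonal part we centre $h$ as above and use Khintchine's inequality for degenerate $U$-statistics \cite[Chapter 3]{DG}. It bounds the fourth moment by a constant times
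\[
\E\Bigl(\sum_{j\ne l}|R_{jl}h_jh_l|^2\Bigr)^2\lesssim(\delta^6\tr R^2)^2+\delta^{11}\sum_j(R^2)_{jj}^2+\delta^{10}\sum_{j,l}|R_{jl}|^4\lesssim\delta^4 .
\]
Hence $\E y^4\lesssim\delta^{5/2}$ and $\E|y|^3\lesssim\delta^{9/4}$. By H\"older's inequality, $\E|\Gamma(z+y)-\Gamma(z)|\lesssim\delta^{25/12}$.

The mean number of pairs of coordinates exceeding $\omega$ is $O(\delta^3)$, and $\sum_j\E[\Gamma(r_j);|h_j|\le\omega]\lesssim\omega^2\delta^2$. So $\E|\Gamma(z)-\sum_j\Gamma(r_j)|\lesssim\delta^{9/4}$. Since $|\LL|\lesssim\delta\log^2N$ and $\E[\LL\mid h_j]=\delta(\tr B+b_{jj}|h_j|^2+o(1))$, we obtain
\[
\E\,\LL\Gamma(t_1)=\delta\sum_j\E(\tr B+b_{jj}|h_j|^2)\Gamma(r_j)+o(\delta^3).
\]

\smallskip
\emph{Conclusion.} Up to universal terms, the conditional expectation of \eqref{eq:taylor} is
\[
\delta\sum_jR_{jj}(R_{jj}\tr B+b_{jj})\,\E\frac{|h_j|^4}{1-R_{jj}|h_j|^2}+2\delta\sum_{j\ne l}b_{jl}R_{jj}R_{ll}\bar c_jc_l .
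\]
Now average over the minor. By Lemma \ref{l:apriori}(a,b) we may replace $R_{jj}$ and $R_{ll}$ by $1$. By Lemma \ref{l:apriori}(d) we may then replace $b_{jl}$ by $\one_{j=l}\tr B$. The total error is $o(\delta N\delta^5+\delta N^2\delta^8)=o(\delta^3)$. The Gaussian coordinates contribute $O(\delta^4)$, and \eqref{eq:step} follows.
\end{proof}

\subsection{Proofs of Proposition \ref{pr:window} and Theorem \ref{th:main}}
Proposition \ref{pr:window} is contained in the following statement. Regularity is preserved by permutations, so the indices $a,b$ in it may depend on $N$.

\begin{proposition}\label{pr:reg}
Let $H$ be regular of size $N$, with $\rho_N\to\rho$. For each $\gamma>0$ there are $K$ and a bounded sequence $\kappa$ such that
\begin{equation}\label{eq:tight}
\P(\G_K,\ X_2\le\gamma)\ge1-\gamma-o(1).
\end{equation}
Moreover, \eqref{eq:dec} holds with $\aa_n+\rho$ in place of $\aa_n$.
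\end{proposition}

\begin{proof}
We start with the unconditioned Gaussian matrix. It satisfies $\E\tr(H/2)^{2k}\lesssim Nk^{-3/2}$ for $1\le k\le N^{2/3}$ \cite{SS,So}, and hence $\E\#\{n:\xi_n\ge-t\}\lesssim t^{3/2}$ for $t\ge1$. Therefore $\E[X_2;\xi_1\le\kappa/2]\le C\kappa^{-1/2}$ for large $\kappa$. Let $m=N^{-1}\tr R$ and let $\chi\in C_c^\infty(\mathbb R)$ be nonnegative. Gaussian integration by parts in $Em-1=N^{-1}\tr HR$ gives
\[
\E\,\chi(X_2)(Em-1-m^2)=\delta^2\,\E\bigl[(2/\beta-1)\chi(X_2)X_2+(4/\beta)\chi'(X_2)X_4\bigr].
\]
Since $m^2-Em+1=\delta^2(X_1^2-\kappa-\kappa\delta X_1)$, we get $\E\chi(X_2)X_1^2\lesssim1$. This proves \eqref{eq:tight} for $G$, and Proposition \ref{pr:comp} transfers it to $H$.

The decreasing nonnegative sequences with sum of squares at most $K$ form a compact set in the product topology. The power sums of degrees $k\ge3$ are continuous on it and separate points. By the Stone--Weierstrass theorem, a compactly supported continuous function of finitely many $\kappa-\xi_n$ is therefore uniformly approximated on $\G_K$ by polynomials in $X_3,X_4,\dots$. Multiply these by a cutoff in $X_1,X_2$ and apply Proposition \ref{pr:comp}. (A further cutoff in $X_k$, $k\geq3$, changes nothing, as $X_k\le X_2^{k/2}$.) Letting $\gamma\to0$ shows that the $\xi_n$ converge jointly to the $\aa_n+\rho$.

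For the eigenvectors we use
\begin{equation}\label{eq:uv}
\sqrt Nu_n(a)=(\kappa-\xi_n)\,v_a^*u_n .
\end{equation}
Delete the finitely many indices $a$ under consideration. The Airy points are distinct. So Lemma \ref{l:apriori}(c) gives $\xi_n=\xi'_n+o(1)$ and, with a suitable choice of phases, $\sqrt Nu_n(a)=x_a^*u_n'+o(1)$ in probability on $\G_K$. We have $|u'_n(j)|^2\le2\delta^2(\kappa-\xi_n')$ and $\E|x_a(j)|^4\lesssim\delta^{-1}$. Lyapunov's theorem, applied conditionally on $H'$, shows that the $x_a^*u_n'$ become independent standard Gaussians, independent of the eigenvalues.

Finally, $T_N(\alpha)=Nf(H)$, where $f(\lambda)=\frac12(\lambda/2)^{2k}(1+\lambda/2)$ and $k=\lfloor\alpha N^{2/3}\rfloor$. For $\lambda=2+\delta^2\xi\in[0,E]$,
\[
|f(\lambda)|\lesssim e^{k\delta^2\xi},\qquad|f(-\lambda)|\le\delta^2|\xi|e^{k\delta^2\xi},
\]
and $f(\lambda)\to e^{\alpha\xi}$ locally uniformly in $\xi$. By \eqref{eq:uv}, the nonnegative eigenvalues with $\xi_n\le-t$ contribute at most $Ce^{-\alpha t/2}\|v_a\|\|v_b\|$ to $[T_N(\alpha)]_{a,b}$. The $\|v_a\|$ are tight on $\G_K$. The same argument for $-H$ shows that the negative eigenvalues contribute $O(\delta^2)$ in probability. This gives the third component of \eqref{eq:dec}.
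\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Call an entry \emph{large} if $|h_{ij}|>\eps/2$. Let $H^\circ$ have independent entries, distributed as the $h_{ij}$ conditioned not to be large. We obtain $H$ by sampling the positions and values of the large entries independently of $H^\circ$, and overwriting $H^\circ$ there. By \eqref{eq:C} and \eqref{eq:Cd}, $H^\circ$ is regular and its $\rho_N$ tends to $0$.

Give a large entry $h_e$ the weight $d_e=((1-|h_e|)_++\delta)^{-1}$. The hypotheses imply $\E\sum_ed_e=o(\delta^{-1})$. They also imply that a given row contains a large entry with probability $O(\delta^2)$, and two of them with probability $O(\delta^4)$. So with probability $1-o(1)$ the large entries form disjoint principal blocks of size $1$ or $2$, these blocks avoid any fixed indices $a$, and $1-|h_e|\ge1/(2d_e)$. Let $S$ be the union of the blocks, and let $D$ be the diagonal matrix on $S$ equal to $d_e$ on the block of $e$. Condition on such a configuration with $\tau=\delta\tr D=o(1)$.

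Let $R,A,v_j$ refer to $H^\circ$, and work on the event in \eqref{eq:tight}. Put $\Xi=R_{SS}-1$. By Lemma \ref{l:apriori}(b), $\|D^{1/2}\Xi D^{1/2}\|_{\HS}=O(\tau)$ in probability. Also $\E\sum_ed_e^2|h_e^\circ|^2=o(\tau^2)$. Hence, with probability $1-o(1)$, the blocks of $V=H-H^\circ$ have norms at most $1-1/(3d_e)$. Then $\Theta_t=tV(1-tV)^{-1}$ satisfies $\|D^{-1/2}\Theta_tD^{-1/2}\|\le3$ for $0\le t\le1$, and
\[
1-tVR_{SS}=(1-tV)(1-\Theta_t\Xi)
\]
is invertible. So no eigenvalue of $H^\circ+tV$ reaches $E$, and
\[
(E-H)^{-1}=R+R_{\cdot S}\,\Theta\,R_{S\cdot},\qquad\Theta=(1-\Theta_1\Xi)^{-1}\Theta_1,\qquad\|D^{-1/2}\Theta D^{-1/2}\|\le4 .
\]
It follows that
\begin{gather*}
\|A(H)-A\|_{\HS}\le4\delta\sum_{j\in S}D_{jj}\|v_j\|^2,\\
\|v_a(H)-v_a\|^2\le16\sum_{j\in S}D_{jj}\|v_j\|^2\sum_{j\in S}D_{jj}|R_{ja}|^2 .
\end{gather*}
By Lemma \ref{l:apriori}(b), these are $O(\tau)$ and $O(\tau^2)$ in probability. By \eqref{eq:uv}, the first two components of \eqref{eq:dec} pass from $H^\circ$ to $H$, and the $\|v_a(H)\|$ are tight on our event. The same holds for $-H$. The last paragraph of the preceding proof then gives the third component.
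\end{proof}

\subsection{Proof of Theorem \ref{th:iff}}
Only (c)$\Rightarrow$(a) remains to be shown. We first exclude fourth moments above the critical order.

\begin{lemma}\label{l:fourth}
In the setting of Theorem \ref{th:iff}, if $\liminf\P(\xi_1\le0)>0$, then $\E|h_{12}|^4=O(\delta^5)$.
\end{lemma}

\begin{proof}
Put $\mu=N\E|h_{12}|^4\le9$, and suppose that $\mu/\delta^2\to\infty$ along a subsequence. Note that $\E h_{11}^2=o(\delta^2)$. We show that the diagonal of the resolvent fluctuates less than the norms of the columns allow.

\smallskip
\emph{Setup.} Let $H$ have the same entry laws and size $n\in[N-\log N,N]$. Delete a uniformly random index $i$. The minor $H'$ is then the corresponding matrix of size $n-1$, and conditioning on $H'$ will include conditioning on $i$. We use the two values $\kappa=2,3$, shown as arguments when needed. Set
\[
\chi=\min(1,(1-\xi_1)_+),\quad F=\chi^4,\quad
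\Lambda=\frac1N\sum_{\kappa}\sum_j\Bigl(1-\frac1{R_{jj}}\Bigr)^2,\quad L_n=\E F\Lambda .
\]
Here $\chi',F',\Lambda'$ denote the same quantities for $H'$. On $\{\chi>0\}$ we have $0<1/R_{jj}\le6$, so $L_n\lesssim1$. Let $\Delta=\chi'-\chi\ge0$. Using $u_1$ with its $i$-th coordinate removed as a test vector for $H'$, we get $\lambda_1'\ge\min(\lambda_1,3)-8|u_1(i)|^2$ whenever $|u_1(i)|\le\frac12$. Thus
\begin{equation}\label{eq:Delta}
\Delta\lesssim\delta^{-2}|u_1(i)|^2,\qquad\E\Delta^2\le\E\Delta\lesssim\delta,\qquad 0\le F'-F\le4\chi'^3\Delta .
\end{equation}

Let $\theta(t)=t$ for $t\le2$ and $\theta(t)=4-4/t$ for $t\ge2$. This function is concave. For $0<s\le6$,
\begin{equation}\label{eq:theta}
s+\theta(1/s)-2\gtrsim(1-s)^2,\qquad|\theta(1/s)-1|\lesssim|1-s| .
\end{equation}
On $\{\chi'>0\}$ let $\Pi$ be diagonal with entries $\pi_j=\min(1,2/R'_{jj})$, and put $g=h^*(1-\Pi)R'(1-\Pi)h\ge0$. The matrix $R'-(1-\Pi)R'(1-\Pi)$ has diagonal entries $\theta(R'_{jj})$, and its other entries are bounded by $(\pi_j+\pi_l)|R'_{jl}|$. Let $Y$ be the off-diagonal part of its quadratic form at $h$. Then
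\begin{equation}\label{eq:decomp}
1-s=g+Y+Q_0+Q_1+h_{ii}+(m'-1)-\kappa\delta^2,
\end{equation}
where $m=N^{-1}\sum_j\theta(R_{jj})$ and
\[
Q_0=\sum_j(|h_j|^2-N^{-1}),\qquad Q_1=\sum_j(\theta(R'_{jj})-1)(|h_j|^2-N^{-1}).
\]
Let $J=\{j:R'_{jj}(2)>2\}$, so that $|J|\le4N\Lambda'$. Both $g(2)$ and $g(3)$ involve only the coordinates of $h$ in $J$. Write $Y=Y_0+Y_1$, where $Y_0$ collects the pairs of indices inside $J$.

We have $R'(2)-R'(3)=\delta^2R'(2)R'(3)$ and $R'(3)\le R'(2)\le2R'(3)$. Hence, for both $\kappa$,
\begin{equation}\label{eq:ward}
\delta^2\pi_j^2(R'^2)_{jj}\lesssim1/R'_{jj}(3)-1/R'_{jj}(2).
\end{equation}
Put $U=\sum_\kappa|1-s-g|$. It follows that, conditionally on $H'$,
\begin{equation}\label{eq:moms}
\E Y_1^2\lesssim\delta\sqrt{\Lambda'},\qquad\E Y_0^2\lesssim\delta\Lambda',\qquad\E Q_1^2\lesssim\mu\Lambda',\qquad\E U^2\lesssim\mu+\Lambda' .
\end{equation}
We also claim that
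\begin{equation}\label{eq:sens}
\Delta\lesssim g(2)+U .
\end{equation}
This is clear if $s(2)<\frac12$ or $\Delta=0$. Otherwise $0<\xi_1<2$, and the spectral theorem gives
\[
\delta^{-2}|u_1(i)|^2\lesssim R_{ii}(2)-R_{ii}(3)\lesssim s(3)-s(2)\le g(2)+U .
\]

\smallskip
\emph{Upper bound.} Since $i$ is uniform, $\E F\theta(1/s)=\E Fm+O(N^{-1}\log N)$. Insert \eqref{eq:decomp} into \eqref{eq:theta}, sum over $\kappa$, and discard $g(3)\ge0$. With $Y_*=Y_1(2)+Y_1(3)$ and some $c_0>0$,
\begin{equation}\label{eq:loop}
c_0L_n\le\sum_\kappa\E F\bigl[(m-m')-(h_{ii}+Q_0)-(Y_0+Q_1)\bigr]-\E F(g(2)+Y_*)+O(\delta^2).
\end{equation}
We bound the four terms, using $\delta=o(\sqrt\mu)$.

First, on $\{F>0\}$ we have $m-m'\le N^{-1}(\tr R-\tr R')\le\delta$. If $s\ge\frac12$, concavity and \eqref{eq:schur} also give $m-m'\le2N^{-1}(1+\sum_j\pi_j^2|(R'h)_j|^2)$. Since $\E[F;s<\frac12]\lesssim L_n$, \eqref{eq:ward} yields $\E F(m-m')\lesssim\delta L_n+\delta\sqrt{L_{n-1}}+\delta^3$.

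Second, the average of $h_{ii}+Q_0$ over $i$ is centred, with variance $O(\mu/N)$. So $\E F(h_{ii}+Q_0)=o(\mu)$.

Third, $\E F'(Y_0+Q_1)=0$. So \eqref{eq:Delta} and \eqref{eq:moms} give
\[
|\E F(Y_0+Q_1)|\lesssim\bigl(\delta(\delta+\mu)L_{n-1}\bigr)^{1/2}=o(\mu+L_{n-1}).
\]

Fourth, write $g=g(2)$ and let $\tilde F=F'\one_{g\le c\chi'}$, with a small constant $c$. Then $\E\tilde FY_*=0$, because $Y_*$ is centred given $H'$ and the coordinates in $J$. We have the pointwise bound
\[
F(g+Y_*)-\tilde FY_*\ge-C\bigl(\chi'^2Y_*^2+\chi'^3U|Y_*|\bigr).
\]
For $g>c\chi'$ it follows from $g+Y_*\ge-Y_*^2/(4g)$. For $g\le c\chi'$, the left side is at least $Fg-C\chi'^3(g+U)|Y_*|$ by \eqref{eq:sens}, which suffices if $g\le U$. If $U<g\le c\chi'$, then \eqref{eq:sens} gives $F\ge\chi'^4/16$, and we use $\chi'^4/16-C\chi'^3|Y_*|\ge-C'\chi'^2Y_*^2$. By \eqref{eq:moms} and Cauchy--Schwarz,
\[
-\E F(g+Y_*)\lesssim\delta\sqrt{L_{n-1}}+(\mu+L_{n-1})^{1/2}\bigl(\delta\sqrt{L_{n-1}}\bigr)^{1/2}=o(\mu+L_{n-1}).
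\]

Thus \eqref{eq:loop} reads $L_n\le o(1)(\mu+L_{n-1})$, uniformly in $n$. Iterating over the range of $n$ gives $L_N+L_{N-1}=o(\mu)$. Take $n=N$. Since $g\ge0$, \eqref{eq:decomp} and \eqref{eq:moms} now imply
\begin{equation}\label{eq:small}
\E F(Q_0)_+^2=o(\mu).
\end{equation}

\smallskip
\emph{Lower bound.} We have $\E Q_0^2=(1+o(1))\mu$. As $Q_0$ is a centred sum of nonnegative variables, $\P(Q_0\le-t)\le e^{-t^2/(2\mu)}$. So $(Q_0)_-^2/\mu$ is uniformly integrable. Together with $\E(Q_0)_-=\E(Q_0)_+$, this forces $\E(Q_0)_+^2\gtrsim\mu$. By the Efron--Stein inequality, the sum of $(Q_0)_+^2$ over all $i$ has variance $O(N\mu)$, and $N\mu\to\infty$. So the average over $i$ is at least $c\mu$ with probability $1-o(1)$. Since $F=1$ on $\{\xi_1\le0\}$, this contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Assume (c), and suppose that along a subsequence the left side of \eqref{eq:C} is at least $c_0\delta^5$. Define the large entries, $d_e$, $S$ and $H^\circ$ as in the proof of Theorem \ref{th:main}. By Lemma \ref{l:fourth}, the mean number of large entries is $O(\delta^{-1})$, and with probability $1-o(1)$ they form disjoint blocks. The mean number on the diagonal is $o(\delta^{-1})$. Passing to a further subsequence, assume that
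\[
\delta^{-5}\,\E[|h_{12}|^k;\ |h_{12}|>\eps/2]\to\vartheta_k,\qquad k=2,4 .
\]
Then $\sigma^2=N\E|h_{12}^\circ|^2=1-(\vartheta_2+o(1))\delta^2$. The matrix $H^\circ/\sigma$ is regular, and we may assume that its $\rho_N$ tends to some $\rho\ge0$. Let $R$, $u$ and $\xi^\circ$ be its resolvent, top eigenvector and rescaled top eigenvalue. Then
\begin{equation}\label{eq:shift}
\xi^\circ\stackrel d\to\aa_1+\rho,\qquad\xi_1(H/\sigma)=\xi_1(H)+\vartheta_2+o(1)\ \text{ in probability}.
\end{equation}

\smallskip
\emph{A test vector.} Condition on the large entries, and let $V_0$ be the matrix they form. An off-diagonal one of modulus $\theta$ gives eigenvalues $\pm\theta$ of $V_0$, with unit eigenvectors $p_\pm$. Choose real numbers $t_\pm$ for each such block, and set
\[
z=\sum t_\pm(p_\pm^*u)\,p_\pm,\qquad\psi=u+Rz .
\]
Sums here run over these blocks and both signs. Now let $D$ equal $1+|t_+|+|t_-|$ on these blocks and $1$ on the rest of $S$. Our choices will have $\tau=\delta\tr D=O(1)$. Put $\Xi=R_{SS}-1$ and $\eta=\|D^{1/2}\Xi D^{1/2}\|$.

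We have $H/\sigma=H^\circ/\sigma+V_0+V_1$, where $V_1$ is supported on the blocks and, as before, $\|D^{1/2}V_1D^{1/2}\|\to0$ in probability. Further,
\[
\psi^*(H^\circ/\sigma-2-\delta^2\xi^\circ)\psi\ge-z^*Rz,\qquad\psi_S=u_S+z+\Xi z,\qquad\|D^{-1/2}z\|\le\|D^{1/2}u_S\| .
\]
Also $V_0$ is bounded and commutes with $D$. The variational principle therefore gives
\begin{equation}\label{eq:test}
\begin{split}
\|\psi\|^2\bigl(\xi_1(H/\sigma)-\xi^\circ\bigr)\ge{}&\delta\sum\bigl(\pm\theta(1+t_\pm)^2-t_\pm^2\bigr)N|p_\pm^*u|^2\\
&-C(\eta+\eta^2)\,\delta^{-2}\|D^{1/2}u_S\|^2-o(1).
\end{split}
\end{equation}
The last term, which is $o(1)$ in probability, accounts for $V_1$ and the large diagonal entries.

Work on the event in \eqref{eq:tight}, intersected with $\{\xi^\circ\ge-C_\gamma\}$, so that its probability is at least $1-2\gamma-o(1)$. There the variables $N|u(j)|^2$ are uniformly integrable, by \eqref{eq:uv} and Lemma \ref{l:apriori}(b). By Proposition \ref{pr:reg}, each $N|u(j)|^2$ and each $N|p_\pm^*u|^2$ converges in law to $[W_1]_{1,1}$, which has mean one. Those belonging to two distinct blocks are asymptotically independent. With expectations restricted to our event, Lemma \ref{l:apriori}(b) gives, up to $o(1)$,
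\begin{equation}\label{eq:errors}
\delta^{-2}\E\|D^{1/2}u_S\|^2\le\tau,\qquad\E\|Rz\|\le C\tau\sqrt\gamma,\qquad\E\eta^2\le C\gamma\tau^2+C_\gamma\delta^2\tr D^2 .
\end{equation}

\smallskip
\emph{First choice.} Take $t_\pm=\theta^2\pm\theta$. The two coefficients of a block in \eqref{eq:test} add up to $2\theta^2+2\theta^4$. By truncation and Chebyshev's inequality, the first term on the right of \eqref{eq:test} tends to $\vartheta_2+\vartheta_4$ in probability. Here $\delta^2\tr D^2\to0$. Letting $\gamma\to0$ and using \eqref{eq:shift}, we get
\[
\xi_1(H)\ge\xi^\circ+\vartheta_4-o(1)\quad\text{in probability}.
\]
By (c), this forces $\rho=\vartheta_4=0$. Hence $\E|h_{12}|^4=o(\delta^5)$, $\vartheta_2=0$, and $|S|=o(\delta^{-1})$ in probability. Moreover, $\xi_1(H)$ and $\xi^\circ$ are asymptotically ordered and have the same limit law, so
\begin{equation}\label{eq:same}
\xi_1(H)-\xi^\circ\to0\quad\text{in probability}.
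\end{equation}

\smallskip
\emph{Second choice.} The failure of \eqref{eq:C} must now come from the large entries. So $\sum_e\delta d_e$, taken over the large off-diagonal entries, has mean bounded away from zero. It is a sum of independent variables in $[0,1]$, and hence exceeds some $c_1>0$ with probability at least $c_1$. Condition on such a configuration, with $|S|=o(\delta^{-1})$.

Given $0<c<\eps c_1/2$, take $t_-=0$ and $t_+$ proportional to $d_e$, with $\delta\sum t_+=c$. Then $t_+\le\eps d_e/2$, so
\[
\theta(1+t_+)^2-t_+^2\ge2\theta t_+-(1-\theta)t_+^2\ge\eps t_+/2 .
\]
The terms with the minus sign contribute $o(1)$. Since $\P([W_1]_{1,1}<0.01)<0.09$, Markov's inequality shows that the first term on the right of \eqref{eq:test} is at least $\eps c/400-o(1)$ with probability at least $0.8$. Fix $\gamma=0.01$. As $\tau=2c+o(1)$ and $\delta^2\tr D^2\le\tau^2$, \eqref{eq:errors} shows that with probability at least $0.9$ the error in \eqref{eq:test} is $O(c^2)$ and $\|\psi\|=1+O(c)$. For small $c$ this contradicts \eqref{eq:same}.
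\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}
Sufficiency follows from Theorem \ref{th:main} and Remark \ref{rem:ex}. Suppose that \eqref{eq:LY} fails. A large entry creates two outliers, which enter $T_N(\alpha)$ with opposite signs. We isolate one such pair and show that its contributions do not cancel.

\smallskip
\emph{Choice of $N$.} Let $p(s)=\P(|M_{12}|>s)$, and take $s_n\to\infty$ with $p(s_n)\ge cs_n^{-4}$. Choose $t=t_n\le s_n$ with $t^5p(t)\ge\frac12\sup_{s\le s_n}s^5p(s)$. Then $t\to\infty$,
\[
ct^{-4}/2\le p(t)\le t^{-2},\qquad p(s)\le2(t/s)^5p(t)\quad(s\le t).
\]
Fix a small $\gamma>0$ and take $N=\lfloor\gamma p(t)^{-1/2}\rfloor$, so that $\gamma t/2\le N\lesssim\gamma t^2$. Implicit constants below do not depend on $\gamma$.

Let $M'$ be $M_N$ with the first index deleted. We have $N^2p(t)\to\gamma^2$, $N^2p(\gamma t)\le2\gamma^{-3}$ and $N\P(|M_{11}|>\gamma t)\to0$. So with probability bounded below, one entry $M'_{ij}$, $i<j$, has modulus $\theta>t$, and all other entries on or above the diagonal have modulus at most $\gamma t$. Condition on this event and on that entry.

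The absolute moments $m_q$ of the other off-diagonal entries satisfy $N^2m_q\lesssim\gamma^{q-3}t^q$ for $q=6,12$, and hence $Nm_4\lesssim t^3$. By Rosenthal's inequality, the centred sixth moments of the squared row norms add up to at most
\[
C\bigl(N(Nm_4)^3+N^2m_{12}\bigr)\lesssim t^{11}+\gamma^9t^{12}.
\]
So the largest row norm has mean $O(\sqrt\gamma\,t)$. Seginer's theorem \cite[Theorem 1.1]{Se} states that the mean norm of a matrix with i.i.d.\ centred entries is at most an absolute constant times the mean of its largest row or column norm. By Jensen's inequality the same bound holds for its triangular part. The means of our entries contribute $O(N\sqrt{p(\gamma t)})=o(t)$ to the norm, while the diagonal and the one missing entry contribute $O(\gamma t)$. Thus, with probability bounded below, $M'$ is within $O(\sqrt\gamma\,t)$ in norm of the matrix formed by $M'_{ij}$ and $M'_{ji}$ alone.

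\smallskip
\emph{The two outliers.} Condition on such an $M'$. It has eigenvalues $\lambda'_\pm=\pm\theta(1+O(\sqrt\gamma))$ with eigenvectors $u'_\pm=(e_i\pm\zeta e_j)/\sqrt2+O(\sqrt\gamma)$, where $|\zeta|=1$. Its other eigenvalues are $O(\sqrt\gamma\,t)$. Let $x$ be the first column of $M_N$ without $M_{11}$. With probability $1-o(1)$ we have $\|x\|+|M_{11}|\lesssim\sqrt\gamma\,t$. Then $M_N$ has the same description, with eigenpairs $(\lambda_\pm,u_\pm)$.

Dropping the signs, write $u=(u(1),\,bu'+y)$ with $y\perp u'$. Then $|b|=1+O(\sqrt\gamma)$, and the eigenvalue equation gives
\[
(\lambda-\lambda')b=(u'^*x)u(1),\qquad\|y\|\lesssim\|x\||u(1)|/\theta,\qquad(\lambda-M_{11})u(1)=b\,x^*u'+x^*y .
\]
So $\theta^2|u(1)|^2=(1+O(\sqrt\gamma))|x^*u'|^2$, and $\lambda/\lambda'=1+O(1/N)$ in probability. With $f$ and $k$ as in the proof of Proposition \ref{pr:reg}, the latter gives $f(\lambda/\sqrt N)=(1+o(1))f(\lambda'/\sqrt N)$.

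Put $\Phi=\max_\pm|f(\lambda'_\pm/\sqrt N)|$ and $a_\pm=f(\lambda'_\pm/\sqrt N)/\Phi$. For small $\gamma$,
\[
\Phi\theta^{-2}\gtrsim t^{-2}\bigl(t/(4\sqrt N)\bigr)^{2k+1}\to\infty .
\]
The values of $f$ at the remaining eigenvalues are at most $(C\sqrt\gamma\,t/\sqrt N)^{2k+1}=o(\Phi\theta^{-2})$ in modulus. Hence, outside an event of probability $o(1)$, the variable $[T_N(\alpha)]_{1,1}/(N\Phi\theta^{-2})$ differs by $O(\sqrt\gamma)$ in $L^1$ from
\[
Y=\tfrac12a_+|x_i+\bar\zeta x_j|^2+\tfrac12a_-|x_i-\bar\zeta x_j|^2 .
\]

This variable does not vanish almost surely. Indeed, $\E Y=a_++a_-$, and if this is zero then $Y=\pm2\operatorname{Re}(\bar x_i\bar\zeta x_j)$, which has second moment $4/\beta$. The parameters $(a_+,a_-,\zeta)$ range over a compact set. So $\E\min(|Y|,1)$ is bounded below by a positive constant depending only on the entry law. Taking $\gamma$ small, we conclude that $|[T_N(\alpha)]_{1,1}|\gtrsim N\Phi\theta^{-2}\to\infty$ with probability bounded below along our subsequence. \qed

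\end{document}
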